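\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kHP}{k_{\rm HP}}

\begin{document}

\begin{center}
{\Large\bf Exact stability threshold for rotating black holes\\[1ex] in cold dark matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine analytically which rotating black holes in a cold dark matter halo are thermodynamically stable, for all values of the mass, rotation parameter, critical density $\rho_c$ and scale radius $R_s$. The usual mass and angular momentum violate the first law, so we first construct an energy and angular momentum that obey it. Stable black holes exist if and only if $8\pi\rho_cR_s^2>k_c=4.409\ldots$, and we give the stable region in closed form. Stability therefore requires a large halo density, not a small one. Above a second sharp threshold, $4.62\ldots$, the Gibbs free energy becomes negative and first order phase transitions occur. For a general halo of non-negative density with the same form of metric, stable black holes exist if and only if $8\pi r^2(\rho+2P_\theta)>1$ somewhere on the equatorial plane.
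\end{abstract}

\section{Introduction}

The black holes at the centres of galaxies are surrounded by dark matter. In the cold dark matter (CDM) model the halo follows the Navarro--Frenk--White (NFW) profile \cite{nfw}, and Xu, Hou, Gong and Wang \cite{xu} used its rotation curve to build a widely studied rotating black hole metric. Bolokhov \cite{bolokhov} has pointed out that the source of this geometry is an anisotropic fluid whose density differs from the NFW profile. It is therefore useful to have results that cover both this metric and those obtained directly from a prescribed density.

Black holes have an entropy and a temperature \cite{bek,hawking}, but they need not be in stable equilibrium. The specific heat of the Kerr black hole at fixed angular momentum changes sign through a pole, the Davies point \cite{davies}. Once angular momentum can be exchanged, every Kerr black hole is unstable \cite{kok,santos}. Matter can stabilize static black holes, as is known for scalar hair \cite{astef}. Branches of positive specific heat have also been found for several static halo models \cite{gohain,senjaya1,senjaya2}, but not for the weak halos of \cite{myung,ovgun}. Environmental effects on thermodynamic topology are studied in \cite{zhou}. Bargue\~no {\it et al.} \cite{bargueno} related the static specific heat to the matter pressure at the horizon and left the rotating case open.

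The work closest to ours is that of Majhi \cite{majhi}, who plotted the thermodynamic variables of the rotating CDM black hole at fixed rotation parameter $a$. That paper finds two branches, as for Kerr, and concludes that the black hole is stable only for small $\rho_c$. Ara\'ujo Filho {\it et al.} \cite{araujo} studied a rotating black hole in a Hernquist halo, also at fixed $a$. They noted that a phase transition cannot be established without a consistent ensemble and its potential. The obstacle is that the first law fails for such metrics. For other Kerr-like metrics it has been restored by changing the temperature and angular velocity \cite{hassanabadi}, by giving up the area law \cite{bhatt}, or by enlarging the parameter space \cite{li}.

In this article we keep the geometric temperature, entropy and angular velocity, and integrate the first law to obtain the charges. The idea of fixing the energy in this way is taken from Gibbons, Perry and Pope \cite{gpp}; here it fixes the angular momentum as well. This lets us solve the stability problem of the CDM black hole completely and find the threshold for a general halo. To our knowledge neither result was known for rotating black holes.

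Section \ref{metric} describes the metric and its horizons. Section \ref{thermo} treats the first law, Gibbs free energy, specific heats and phase transitions. The main results are eqns.~(\ref{general}) and (\ref{main}). We conclude in section \ref{concl}. We use natural units, measure lengths in units of $R_s$, and write $D=r\,d/dr$. All decimals are values of elementary functions at stated points.

\section{Space-time metric of a rotating black hole in a dark matter halo}
\label{metric}

We consider metrics of the G\"urses--G\"ursey form \cite{gg},
\be
ds^2=-\frac{\Delta}{\Sigma^2}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\Sigma^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2
+\frac{\Sigma^2}{\Delta}dr^2+\Sigma^2d\theta^2 ,
\label{ds}
\ee
with $a\ge0$ and
\be
\Sigma^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2+a^2-2r\big(M+\mu(r)\big).
\ee
The halo is described by the fixed function $\mu$, which is smooth for $r>0$ and has $\mu(0)=0$. The parameters $M$ and $a$ label the black holes. We define
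\be
h=1-2\mu',\qquad w=h+Dh .
\ee
The Einstein tensor gives the density and pressures \cite{gg,majhi}
\be
8\pi\rho=-8\pi P_r=\frac{r^2(1-h)}{\Sigma^4},\qquad
8\pi P_\theta=8\pi P_\phi=8\pi\rho-\frac{1-h-\frac12Dh}{\Sigma^2}.
\label{stress}
\ee
On the equatorial plane it follows that
\be
8\pi r^2(\rho+2P_\theta)=1+Dh-h .
\label{equator}
\ee
We call a halo {\it admissible} if $h\le1$ (that is, $\rho\ge0$), if $h\to1$ at infinity, and if $h$, $Dh$ and $D^2h$ are bounded as $r\to0$.

The CDM metric of \cite{xu,majhi} has $\mu=r(1-f)/2$, where
\be
f=(1+r)^{-k/r},\qquad k=8\pi\rho_cR_s^2>0 .
\ee
To collect the properties we need, we introduce
\be
p=\frac{\ln(1+r)}{r}-\frac1{1+r},\quad q=\frac{r}{(1+r)^2},\quad
\sigma=\frac qp-1,\quad \tau=\frac{1-r}{1+r},\quad z=kp .
\ee
Here $z/2$ is the squared circular velocity of the NFW halo. From $Df=zf$, $Dp=\sigma p$ and $Dq=\tau q$ we obtain
\be
h=f(1+z),\quad Dh=f(z^2+kq),\quad D^2h=f\big[z^3-2z^2+kq(3z+\tau)\big].
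\label{hs}
\ee
Thus $h$ increases from $e^{-k}$ to $1$, and the CDM halo is admissible.

For every $k$ and $r$ we have
\be
0<w<3,\qquad w+Dw>0,\qquad Dw<3 .
\label{wbounds}
\ee
Indeed, eqn.~(\ref{hs}) gives $w=f(1+z+z^2+kq)$ and
\[
w+Dw=f\big[1+z+z^3+kq(2+\tau+3z)\big]>0 .
\]
For the upper bounds put $y=-\ln f$. Since $q\le1/(1+r)$, we have $z+kq\le y$ and hence $z\,kq\le y^2/4$. Therefore $w\le e^{-y}(1+y+y^2)<3$ and
\[
Dw\le e^{-y}\big(y^3+\tfrac34y^2+2y\big)\le 27e^{-3}+3e^{-2}+2e^{-1}<3 .
\]

Next, $(rp)'=q<\big(r^2/(2+2r)\big)'$ implies $0<p<r/(2+2r)$, so that $\sigma>\tau$. Hence
\be
D\sigma=(1+\sigma)(\tau-\sigma)<0 .
\label{dsigma}
\ee
So $\sigma$ decreases from $1$ to $-1$. The function $p$, which vanishes at $r=0$ and at infinity, has a single maximum at the radius $r_m$ where $p=q$. We define
\be
\kHP=\frac1{p(r_m)}=r_m+2+\frac1{r_m}.
\ee
Since $p(2.16)\simeq0.21622$ is less than $q(2.16)\simeq0.21631$, we have $r_m>2.16$. Together with $\kHP\le1/p(2.16)$ this gives $4.62<\kHP<4.63$.

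\subsection{Event horizon and ergosphere}

The horizons are the positive roots of $\Delta$. With $u=a^2/r^2$ we have $(\Delta/r)'=h-u$. By a black hole we mean a solution whose largest root $r_h$ is simple. For any admissible halo it satisfies
\be
0\le u<h\le1\qquad\mbox{at } r=r_h .
\label{bh}
\ee

For the CDM halo $r^2h$ increases from $0$ to $\infty$. If $a\ne0$, the function $\Delta/r$ therefore has exactly one minimum and diverges at both ends, so there are at most two horizons. If $a=0$ and $M>0$ there is exactly one. In particular, every pair $(r_h,a)$ satisfying eqn.~(\ref{bh}) is a black hole, with $M=r_h(f+u)/2>0$.

At fixed $M$ and $a$, raising $\rho_c$ lowers $\Delta$ at every radius. The event horizon and the outer static limit surface $\Delta=a^2\sin^2\theta$ then move outwards, while the Cauchy horizon moves inwards. Finally, eqn.~(\ref{stress}) gives
\[
8\pi(\rho+P_\theta)=\frac{(1-h)(2r^2-\Sigma^2)}{\Sigma^4}+\frac{Dh}{2\Sigma^2},
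\]
which is positive for $r\ge a$. Since $r_h>a$, every CDM black hole obeys the weak energy condition outside its horizon.

\section{Thermodynamics of a rotating black hole in a dark matter halo}
\label{thermo}

\subsection{Entropy, temperature and the first law}

From now on $r$ denotes the horizon radius, and $s=r^2+a^2$. The Bekenstein--Hawking entropy, Hawking temperature and angular velocity of the metric (\ref{ds}) are
\be
S=\pi s,\qquad T=\frac{\Delta'(r)}{4\pi s}=\frac{r(h-u)}{4\pi s},\qquad \Omega=\frac as .
\label{STO}
\ee
The horizon condition $M=s/(2r)-\mu$ gives $dM=\frac12(h-u)\,dr+(a/r)\,da$, and so
\be
dM-T\,dS-\Omega\,d(aM)=\Omega\,(r\mu)'\,da .
\ee
Thus $M$ and $aM$ do not obey the first law. For the CDM halo we cannot use the ADM charges instead, because $\mu$ diverges logarithmically at infinity.

We take $(S,\Omega)$ as coordinates on the set of all horizons, including inner ones:
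\be
a=\Omega s,\qquad r^2=s(1-\Omega^2s),\qquad u=\frac{\Omega^2s}{1-\Omega^2s},\qquad \Omega^2s<1 .
\label{coords}
\ee
Note that $u$ increases with both $s$ and $\Omega$. With $c=(1-u)/(1+u)$, the derivatives in these coordinates are
\be
2r^2\partial_sr=cr,\quad 2r^2\partial_su=2u,\qquad
\Omega\,\partial_\Omega r=-ur,\quad \Omega\,\partial_\Omega u=2u(1+u).
\label{rules}
\ee
They imply $2r^2\partial_s\ln(r/s)=-1$, and hence
\be
\Big(\frac{\partial T}{\partial S}\Big)_\Omega=\frac{c\,Dh-h-u}{8\pi^2rs},\qquad
\Big(\frac{\partial T}{\partial\Omega}\Big)_S=-\frac{\sqrt u}{4\pi}\,(2+u+w).
\label{dT}
\ee

We seek $E$ and $J$ such that, at fixed halo,
\be
dE=T\,dS+\Omega\,dJ .
\label{first}
\ee
In terms of $H=E-\Omega J$ this reads $dH=T\,dS-J\,d\Omega$. It determines $H$ up to a function of $\Omega$. We fix that function by requiring $E$ and $J$ to vanish when the black hole shrinks away, $S\to0$. The unique solution is
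\be
H=\int_0^ST\,dS',\qquad
J=-\partial_\Omega H=\frac14\int_0^s\sqrt u\,(2+u+w)\,ds',\qquad E=H+\Omega J .
\label{charges}
\ee
The integrals are taken at fixed $\Omega$, with the integrands evaluated through eqn.~(\ref{coords}). For an admissible halo they converge and may be differentiated under the integral sign.

As a check, for $u<1$ and fixed $\Omega$ we have $T\,dS=\frac12(h-u)\,dr/(1-u)$. Without a halo this gives $H=r/2$, and we recover the Kerr values $J=aM$ and $E=M$. For $a=0$ and any halo it gives $E=r/2-\mu=M$.

Differentiating $J$ with eqn.~(\ref{rules}), we obtain the moment of inertia
\be
I=\Big(\frac{\partial J}{\partial\Omega}\Big)_S
=\frac14\int_0^s\frac{s'}{r}\Big[(1+u)(2+w)+u(3+3u-Dw)\Big]ds' .
\label{I}
\ee
It is positive for any halo with $w>-2$ and $Dw\le3$. By eqn.~(\ref{wbounds}), {\it $I>0$ for every horizon in the CDM halo.}

\subsection{Gibbs free energy}

The Gibbs free energy is
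\be
{\cal G}=E-TS-\Omega J,\qquad d{\cal G}=-S\,dT-J\,d\Omega .
\ee
It vanishes as $S\to0$, so it is measured relative to the halo without a black hole. For a static CDM black hole,
\be
{\cal G}=\tfrac14\,rf\,(1-z).
\label{G0}
\ee

Rotation raises ${\cal G}$ at fixed entropy. To see this, we compute
\[
2r^2\partial_s\big[\sqrt u\,(2+u+w)\big]=\sqrt u\,\big[2+3u+(1-c)w+c(w+Dw)\big].
\]
By eqn.~(\ref{wbounds}) this is positive for $0<u<1$. In that range $J$ is therefore a strictly convex function of $S$ which vanishes at $S=0$. Using $\partial_\Omega T=-\partial_SJ$, we find
\be
\Big(\frac{\partial{\cal G}}{\partial\Omega}\Big)_S=S\,\partial_SJ-J>0 .
\ee
Any black hole can be joined to the static one of equal entropy by lowering $\Omega$, and $u<1$ along the way. The maximum of $z$ is $k/\kHP$, so eqn.~(\ref{G0}) gives a sharp threshold: {\it CDM black holes with ${\cal G}<0$, rotating or not, exist if and only if $k>\kHP$.}

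\subsection{Specific heat and stability for a general halo}

We call a black hole {\it stable} if it is locally stable against exchange of both energy and angular momentum. This means that the Hessian of $E(S,J)$ is positive definite. Because $\partial_\Omega T=-\partial_SJ$, this quadratic form is diagonal in our coordinates:
\be
\delta T\,\delta S+\delta\Omega\,\delta J=\frac{T}{C_\Omega}\,\delta S^2+I\,\delta\Omega^2 .
\ee
Here, by eqn.~(\ref{dT}),
\be
C_\Omega=T\Big(\frac{\partial S}{\partial T}\Big)_\Omega=\frac{2\pi r^2(h-u)}{c\,Dh-h-u}.
\ee
A black hole is thus stable exactly when $I>0$ and $c\,Dh>h+u$. Multiplying by $1+u$, the second condition becomes
\be
u^2+(1+w)u<Dh-h .
\label{crit}
\ee
It involves only $T$, $S$ and $\Omega$. It is therefore necessary for stability with {\it any} choice of $E$ and $J$ obeying eqn.~(\ref{first}).

By eqn.~(\ref{bh}) we have $0<c\le1$ and $h>0$. So $c\,Dh>h+u$ forces $Dh>h$ at the horizon, whatever the rotation.

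Conversely, suppose that $Dh>h$, that is $(h/r)'>0$, at some radius $r_*$. If $h>0$ on $[r_*,\infty)$, take $r_h=r_*$. Otherwise $h$ has a largest zero, beyond which it is positive, and we take for $r_h$ a point beyond this zero where $(h/r)'>0$. In both cases $r^2h$ has a positive lower bound on $[r_h,\infty)$. Hence, with $M$ fixed by $\Delta(r_h)=0$, the radius $r_h$ is the event horizon for all small $a$. At $a=0$ eqn.~(\ref{crit}) holds. Integrating eqn.~(\ref{I}) by parts with $w=(rh)'$, we also find
\[
I=\frac12\int_0^{r_h}r^2(2+w)\,dr=\frac12r_h^3\,h(r_h)+\int_0^{r_h}r^2(1-h)\,dr>0 .
\]
Both inequalities persist for small $a$ by continuity. With eqn.~(\ref{equator}) we have proved the following.

\medskip\noindent
{\it An admissible halo admits a stable black hole if and only if
\be
8\pi r^2(\rho+2P_\theta)>1
\label{general}
\ee
somewhere on the equatorial plane. In that case it admits stable black holes with $a\neq0$. The horizon of every stable black hole lies at a radius where eqn.~(\ref{general}) holds.}
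\medskip

No sign condition has been imposed on the parameter $M$. We give three applications.

\begin{enumerate}
\item If the equatorial density is exactly NFW, in the spirit of \cite{bolokhov}, then $h=1-kq$. The left side of eqn.~(\ref{general}) is $2kr^2/(1+r)^3$, with maximum $8k/27$. Stable black holes exist exactly when $k>27/8$. Here $w\ge1-8k/27$ and $Dw\le k/4$, so for $k\le10$ eqn.~(\ref{crit}) gives the whole stable region.

\item The rotating metric of \cite{araujo} has $h=1-\kappa/(1+r)^2$, where $\kappa=4\pi\rho_sr_s^2$ in the notation of that paper and $r$ is in units of $r_s$. The left side is $\kappa(1+3r)/(1+r)^3$, with supremum $\kappa$. Stable black holes exist exactly when $\kappa>1$.

\item Apply the construction of \cite{xu} to any non-increasing Newtonian density $\varrho$ that yields an admissible halo. If $v$ is the circular velocity and $z=2v^2$, then $Df=zf$ and $Dz=8\pi r^2\varrho-z\le2z$. Hence
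\[
Dh-h=f(z^2+Dz-1)\le f(z^2+2z-1),
\]
and a stable black hole requires
\be
v(r_h)>\sqrt{(\sqrt2-1)/2}\simeq0.455 .
\label{v}
\ee
The constant is optimal, since $Dz=2z$ inside a uniform core.
\end{enumerate}

\subsection{Stable black holes in cold dark matter}

For the CDM halo $I>0$ always, so eqn.~(\ref{crit}) is both necessary and sufficient. From eqn.~(\ref{hs}),
\be
Dh-h=f\,(z^2+\sigma z-1).
\label{static}
\ee
This is positive exactly when
\be
k>K(r)\equiv\frac{\sqrt{4+\sigma^2}-\sigma}{2p}.
\ee
The function $K$ is independent of $k$ and diverges as $r\to0$ and $r\to\infty$. We now show that it has a single minimum. By eqn.~(\ref{dsigma}),
\be
D\ln K=-\sigma-\frac{D\sigma}{\sqrt{4+\sigma^2}}
=-\frac{1+\sigma}{\sqrt{4+\sigma^2}}\,\big[\tau+g(\sigma)\big],
\label{dK}
\ee
where $g(\sigma)=\sigma\sqrt{4+\sigma^2}/(1+\sigma)-\sigma$. There are three ranges.
\begin{itemize}
\item For $r\le1$ we have $\tau\ge0$ and $0<\sigma<1$. Then $g>0$ and $K$ decreases.
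\item For $r\ge r_m$ we have $\sigma\le0$ and $D\sigma<0$, so $K$ increases.
\item For $1\le r\le r_m$ we have $0\le\sigma\le\sigma(1)=1/(4\ln2-2)-1<0.3$. Here $g'\ge2/(1+\sigma)^2-1>0$, so $\tau+g(\sigma)$ decreases strictly with $r$ and vanishes exactly once.
\end{itemize}
Let $r_c$ be this zero and put $k_c=K(r_c)=\min K$. It is located by two evaluations:
\[
\begin{array}{c|cccc}
r & p & \sigma & \tau+g & K\\ \hline
13/10 & 0.205917 & 0.193428 & +0.0018 & 4.40932\\
4/3 & 0.206902 & 0.183642 & -0.0149 & 4.40975
\end{array}
\]
Thus $13/10<r_c<4/3$. Between $13/10$ and $r_c$, eqn.~(\ref{dK}) gives $|D\ln K|<0.002$. So $\ln K$ falls by less than $0.002\ln(40/39)<6\times10^{-5}$ there, and
\be
4.409<k_c<4.410 .
\ee
Solving the quadratic inequality (\ref{crit}), we arrive at the main result.

\medskip\noindent
{\it If $8\pi\rho_cR_s^2\le k_c$, no CDM black hole is stable, whatever its mass and rotation. If $8\pi\rho_cR_s^2>k_c$, the equation $K(r)=k$ has exactly two roots $r_1<r_2$, and a black hole is stable if and only if
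\be
r_1<r_h<r_2\qquad\mbox{and}\qquad
\frac{a^2}{r_h^2}<\frac{\sqrt{(1+w)^2+4(Dh-h)}-(1+w)}{2},
\label{main}
\ee
with $h$, $Dh$ and $w=h+Dh$ given by eqn.~(\ref{hs}) at $r_h$.}
\medskip

The threshold is $\rho_cR_s^2\simeq0.1754$. The window $(r_1,r_2)$ widens as the density grows and eventually contains any given radius. Moreover, at fixed $r_h$ we have $h\to0$ and $Dh/h\to\infty$ as $k\to\infty$. In a dense enough halo $c\,Dh>h+u$ therefore holds for all $u<h$, and the black holes of that radius are stable all the way to extremality.

\subsection{Phase transitions}

Let $k>\kHP$, and let $r_a<r_m<r_b$ be the two roots of $z=1$. At $r_a$, eqn.~(\ref{static}) gives $Dh-h=f\sigma>0$, so the static black hole there is stable. Its temperature is $T_a=f(r_a)/(2\pi r_a)$. By eqn.~(\ref{G0}), ${\cal G}$ becomes negative along the stable branch as $T$ rises through $T_a$. This is a transition of Hawking--Page type \cite{hp} between the empty halo and a stable black hole. Since $\partial_S{\cal G}=-ST/C_\Omega\ne0$ there, it persists for small $\Omega$ by the implicit function theorem.

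At fixed $J$ there is also a transition between two black holes. At fixed $S$, the function $J(\Omega)$ increases from $0$ because $I>0$. It diverges as $\Omega^2s\to1$ because $J\ge\frac14\int_0^s u^{3/2}ds'$. Hence
\[
{\cal F}_J(S)=E(S,J)-T_0S
\]
is defined for all $S>0$ and $J\ge0$. Its critical points are the black holes in equilibrium at the temperature $T_0>0$. Since $\partial_JE=\Omega\ge0$, we have ${\cal F}_J\ge{\cal F}_0$. Also ${\cal F}_J\to{\cal F}_0$ locally uniformly as $J\to0$, where
\[
{\cal F}_0=S\Big(\frac{f}{2\pi r}-T_0\Big),\qquad S=\pi r^2 .
\]
As $D\ln(f/r)=z-1$, the function $f/(2\pi r)$ decreases to $T_a$ on $(0,r_a]$ and increases on $[r_a,r_b]$.

Choose $0<S_-<\pi r_a^2<S_+<\pi r_b^2$. Then choose $0<\epsilon<T_a$ so that $f/(2\pi r)>T_a+\epsilon$ at $S_\pm$. For $|T_0-T_a|\le\epsilon$, let $F_1$ and $F_2$ be the infima of ${\cal F}_J$ on $(0,S_-]$ and $[S_-,S_+]$. Both are continuous in $T_0$. On $(0,S_-]$ the function ${\cal F}_0$ is positive and tends to zero with $S$, so $F_1\to0$ uniformly in $T_0$ as $J\to0$. The limit of $F_2$ is positive at $T_a-\epsilon$ and negative at $T_a+\epsilon$. For small $J>0$ there is therefore a temperature at which $F_1=F_2$.

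It remains to see that both infima are attained at interior points. Their common value tends to zero with $J$, while ${\cal F}_J(S_\pm)$ stays above a positive constant. This excludes the endpoints $S_\pm$. Next, $T\ge0$ implies $u<1$, and then $J\le3S/(2\pi)$ by eqns.~(\ref{wbounds}) and (\ref{charges}). For $S<2\pi J/3$ we thus have $T<0$, so ${\cal F}_J$ is decreasing there. This excludes $S\to0$.

{\it For $k>\kHP$ and all sufficiently small $J\ne0$ there is therefore a first order transition. At its temperature a small and a large black hole, each a local minimum of ${\cal F}_J$, have equal free energy.}

\subsection{Specific heat at fixed rotation parameter}

Finally we consider the quantity plotted in \cite{majhi}. At fixed $a$ we have $Du=-2u$, and eqn.~(\ref{STO}) gives
\be
C_a=T\Big(\frac{\partial S}{\partial T}\Big)_a=\frac{2\pi r^2(h-u)(1+u)}{Q},\qquad
Q=u^2+(3+w)u+Dh-h .
\ee
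For the CDM halo $Q>0$ whenever $u\ge h/3$. A near-extremal branch with $C_a>0$ therefore exists at {\it every} density, although for $k\le k_c$ it is unstable against exchange of angular momentum. As $r\to\infty$ we have $Q\to-1$.

Suppose that $k\le4$ and $a\neq0$. At a zero of $Q$, the quantity $B=h-Dh$ equals $u^2+(3+w)u$, so $B>3u>u\,Dw$. At such a point
\[
DQ=-2u^2+u\,Dw-2B-DB<-B-DB=-(h-D^2h)=-fY,
\]
where
\[
Y=1+z+2z^2-z^3-kq(\tau+3z).
\]
We claim that $Y>0$. We have $z\le4/\kHP<0.87$, so the claim is clear if $\tau+3z\le0$. Otherwise we use $kq\le4q=1-\tau^2$ to get
\begin{align*}
Y&\ge(1-z)(1-z+z^2)-\tau(1-\tau^2)+3z\tau^2\\
&\ge\tfrac34(1-z)-\tau(1-\tau^2)+3z\tau^2 .
\end{align*}
This is positive if $\tau\le0$. It is positive if $z\le1/4$, since $\tau(1-\tau^2)<0.39$. In the remaining case it is at least $\frac34(1-z)-\frac1{12z}$, which is positive because $z(1-z)>1/9$ on $[1/4,0.87]$. Hence $DQ<0$ at every zero of $Q$, and there is only one zero.

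Suppose instead that $k\ge k_c$. Then $Q>0$ at $r_c$ for all $a\ne0$. Pick $r_0<r_c$ with $K(r_0)>k$. For small $a$, the radius $r_0$ is an event horizon with $Q<0$. So $Q$ takes the signs $+,-,+,-$ in turn as the radius grows from its extremal value.

{\it Thus $C_a$ has exactly one pole for $k\le4$ and any $a\ne0$, and at least three poles for $k\ge k_c$ and small $a\ne0$.}

\section{Conclusions}
\label{concl}

We have constructed an energy and angular momentum that satisfy the first law for a rotating black hole in any admissible halo. For the CDM metric we have found all stable black holes. There are none for $8\pi\rho_cR_s^2\le k_c\simeq4.409$, and above this value they fill the region (\ref{main}). Above $\kHP$ there is a transition of Hawking--Page type and a first order transition between small and large rotating black holes.

These results prove the Kerr-like two-branch picture of \cite{majhi} for $8\pi\rho_cR_s^2\le4$ and show that it fails from $k_c$ onwards. They also reverse the conclusion that stability requires a small density. The criterion (\ref{general}) extends the threshold to arbitrary admissible profiles and shows that rotation never lowers it. Galactic halos have $v\sim10^{-3}$, far below the bound (\ref{v}), so within this construction they cannot stabilize a black hole of any mass or spin.

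Our statements concern local thermodynamic stability with the halo held fixed. As for Schwarzschild, ${\cal F}_0$ is unbounded below at large $S$, so the phases found here are not absolute minima. The instability results hold for any charges obeying the first law, whereas the stability results use the normalization $E,J\to0$ as $S\to0$. We have not determined the exact number of poles of $C_a$ for $k>4$. Natural next steps are the dynamical stability of the black holes (\ref{main}) and the extension to halos, such as Einstein clusters, whose metric is not of the form (\ref{ds}).

\end{document}
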